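\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hO}{\widehat{\Omega}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Multi-vector fields of top degree with singular zero locus]{Global classification of multi-vector fields of top degree with singular zero locus}
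\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic multi-vector field of top degree on a closed manifold is known to be determined by its oriented zero locus and finitely many periods. We study what happens without genericity. In any dimension, finitely many periods still suffice when the zero locus is holonomic; this includes all singularities of finite codimension, for which the invariants are counted and the deformation group is computed. Arbitrary real analytic fields are classified by their oriented divisor and their periods in dimension at most three. In every dimension $n\geq4$ this is false, and the space of isomorphism classes is not Hausdorff.
\end{abstract}
\maketitle

\section{Introduction}

Mart\'inez Torres \cite{MT}, extending Radko's work on surfaces \cite{Ra}, classified the multi-vector fields of top degree on a closed oriented manifold which are transverse to the zero section. Besides the oriented zero locus, the invariants are one modular period for each of its components and a regularized Liouville volume. It is natural to ask how far transversality can be relaxed.

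M\u{a}rcu\c{t} and Osorno Torres \cite{MO} removed the orientability assumption. Scott \cite{Sc}, for surfaces, and Miranda and Planas \cite{MP}, in any dimension, allowed a zero of constant higher order along a smooth hypersurface. Lanius \cite{La} treated surfaces on which the zero locus looks locally like a union of concurrent lines. In all these cases the vector fields involved are the sections of a Lie algebroid, and one computes its top cohomology. For a general zero locus they do not form a locally free module, and the singular points carry moduli of their own. For germs with an isolated singularity these moduli were studied by Arnol'd \cite{Ar}, Varchenko \cite{Va} and Monnier \cite{Mon}.

Let $M$ be a closed connected manifold of dimension $n$, and let $\Lambda\in\mathfrak{X}^n(M)$ be a multi-vector field, or \emph{Nambu structure}, of top degree whose zero set is nowhere dense. Two such structures have the same \emph{oriented divisor} if they differ by a positive smooth factor. A \emph{period} is a continuous linear functional on $C^\infty(M)\cdot\Lambda^{-1}$ which is invariant under the isotopies preserving the divisor. In the generic case the periods are the linear combinations of the invariants of \cite{MT}. We call $\Lambda$ \emph{holonomic} if it is locally a unit times an analytic field whose complex zero locus is holonomic in the sense of Saito \cite{Sa}. Precise definitions are given in Sections \ref{sec:periods} and \ref{sec:local}. Singularities of finite codimension, normal crossings and hyperplane arrangements are all holonomic, the last two with arbitrary multiplicities.

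We prove the following.

\begin{theorem}\label{thm:main}
Let $\Lambda_0,\Lambda_1\in\mathfrak{X}^n(M)$ have the same oriented divisor.
\begin{enumerate}
\item[(a)] If $\Lambda_0$ is holonomic, the space of periods is finite dimensional, and $\Lambda_0$ and $\Lambda_1$ are isotopic if and only if they have the same periods.
\item[(b)] Let $M$ and $\Lambda_0$ be real analytic. Assume that $n\leq3$ or, more generally, that the complexification of $\Lambda_0$ is holonomic outside an analytic set of dimension at most one. Then $\Lambda_0$ and $\Lambda_1$ are isotopic if and only if they have the same periods. For $n=3$ the space of periods can be infinite dimensional.
\item[(c)] For every $n\geq4$ there are real analytic $\Lambda_0,\Lambda_1$ on $T^{n-2}\times S^2$, with the same oriented divisor and the same periods, which are not related by any diffeomorphism. Moreover, $\Lambda_1$ is a $C^\infty$ limit of structures isotopic to $\Lambda_0$.
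\end{enumerate}
\end{theorem}

So the classification by periods extends to all real analytic structures exactly when $n\leq3$. In cases (a) and (b), two structures are isomorphic if and only if some diffeomorphism matches their oriented divisors and their periods. For generic structures this is the theorem of \cite{MT}.

If all the singular zeros have finite codimension, a condition which fails only on a set of infinite codimension \cite{To}, the invariants can be counted. For $n\geq3$ their number is
\[
c+1+\sum_p(\mu_p-\tau_p)+\dim\ker F,
\]
where $c$ is the number of components of the regular part of the zero locus, $\mu_p$ and $\tau_p$ are the Milnor and Tjurina numbers of the singular zeros, and $F$ is an explicit flux map (Theorem \ref{thm:count}).

The reduction to a linear problem is Moser's argument \cite{Mos}. The real issue is whether a certain differential operator has closed range. We encode this operator in a $\cD$-module, an idea used in the algebraic and holomorphic settings by Etingof and Schedler \cite{ES} and by Pym and Schedler \cite{PS}. The main outside input is a finiteness theorem of Kashiwara and Schapira \cite{KS}. For (c) we build into a family of plane curve singularities a complex vector field on the torus which does not have closed range, of the kind studied by Cardoso and Hounie \cite{CH,Ho}.

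The paper is organized as follows. Section \ref{sec:periods} introduces the periods. In Section \ref{sec:local} we prove a local finiteness result and deduce (a). Section \ref{sec:global} contains the classification in (b). In Section \ref{sec:coh} we describe the periods and the deformation group for singularities of finite codimension. The examples for (b) and (c) are constructed in Section \ref{sec:family}.

\section{Nambu structures and their periods}\label{sec:periods}

Fix $\Lambda\in\mathfrak{X}^n(M)$ with nowhere dense zero set $Z$, and let $\omega=\Lambda^{-1}$ be the dual form on $M\smallsetminus Z$. A vector field $X$ is \emph{logarithmic} if $\Lie_X\Lambda=-\delta(X)\Lambda$ for a smooth function $\delta(X)$. If locally $\Lambda=f\,\partial_1\wedge\dots\wedge\partial_n$, this means that $f$ divides $Xf$. We have
\begin{equation}\label{eq:delta}
\delta(X)=\dv X-\frac{Xf}{f},\qquad di_X\omega=\delta(X)\omega,\qquad \delta(gX)=Xg+g\,\delta(X).
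\end{equation}
The forms $i_X\omega$ with $X$ logarithmic will also be called logarithmic. Put
\[
\cE=C^\infty(M)\,\omega,\qquad \cB=\{di_X\omega\mid X\text{ logarithmic}\}\subset\cE,
\]
and give $\cE$ the topology of $C^\infty(M)$. Neither space changes when $\Lambda$ is multiplied by a nowhere vanishing function. Note that $\cB$ is the image, under a continuous linear map, of the Fr\'echet space of pairs $(X,a)$ with $\Lie_X\Lambda=a\Lambda$.

\begin{definition}
A \textbf{period} is a continuous linear functional $T$ on $\cE$ which vanishes on $\cB$. Two structures $\Lambda_0,\Lambda_1$ with the oriented divisor of $\Lambda$ have the \textbf{same periods} if $T(\Lambda_0^{-1})=T(\Lambda_1^{-1})$ for all periods $T$. They are \textbf{isotopic} if $\psi_1^*\Lambda_1=\Lambda_0$ for an isotopy $\psi_s$ such that $\psi_0=\mathrm{id}$ and $\psi_s^*\Lambda=e_s\Lambda$, with $e$ smooth and positive on $[0,1]\times M$.
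\end{definition}

For generic $\Lambda$, the condition on $\psi_s$ just says that it preserves $Z$.

\begin{proposition}\label{prop:moser}
Let $\Lambda_0,\Lambda_1$ have the oriented divisor of $\Lambda$, and let $\omega_0,\omega_1$ be the dual forms.
\begin{enumerate}
\item[(i)] They are isotopic if and only if $\omega_1-\omega_0\in\cB$.
\item[(ii)] They have the same periods if and only if $\omega_1-\omega_0\in\overline{\cB}$. In this case $\Lambda_1$ is a limit of structures isotopic to $\Lambda_0$.
\end{enumerate}
In particular, the periods classify the structures with this oriented divisor up to isotopy if and only if $\cB$ is closed.
\end{proposition}

\begin{proof}
Suppose that $\omega_1-\omega_0=di_X\omega_0$ with $X$ logarithmic, and write $(1-s)\omega_0+s\omega_1=u_s\omega_0$. Then $u_s>0$, and the fields $-X/u_s$ are logarithmic. Their flow $\psi_s$ multiplies $\Lambda$ by positive functions, and $\psi_s^*(u_s\omega_0)$ has zero derivative in $s$. So $\psi_1^*\omega_1=\omega_0$.

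Conversely, given an isotopy $\psi_s$ as in the definition, write $\psi_s^*\omega_1=v_s\omega_0$, and let $Y_s$ be the pull-back by $\psi_s$ of the generator. The fields $Y_s$ are logarithmic, and $\frac{d}{ds}\psi_s^*\omega_1=di_{v_sY_s}\omega_0$. Integrating in $s$ gives $\omega_0-\omega_1\in\cB$.

Part (ii) follows from the Hahn--Banach theorem and (i), since the positive multiples of $\omega$ form an open subset of $\cE$.
\end{proof}

We shall establish closedness by means of the following observation.

\begin{lemma}\label{lem:closed}
Let $\varphi\colon E\to\cE$ be a continuous linear map from a Fr\'echet space, and let $E_1\subset E$ be a closed subspace with $\varphi(E_1)\subset\cB$. If $E/E_1\to\cE/\cB$ has finite dimensional kernel and cokernel, then $\cB$ is closed. In particular, $\cB$ is closed if it has finite codimension.
\end{lemma}

\begin{proof}
The space $E_2=\varphi^{-1}(\cB)$ is a finite dimensional extension of $E_1$, so it is closed. Let $A$ be a Fr\'echet space mapping continuously onto $\cB$, and let $W$ be a complement of $\varphi(E)+\cB$ in $\cE$. The sum $E\oplus A\oplus W\to\cE$ is onto, hence open. The preimage of $\cB$ is the closed subspace $E_2\oplus A$.
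\end{proof}

\section{Local finiteness for holonomic structures}\label{sec:local}

Let $f$ be a holomorphic function of $n$ variables, not identically zero, and let $\Theta$ be the coherent sheaf of holomorphic vector fields $V$ with $Vf\in(f)$. It depends only on the reduced zero set of $f$. We say that $f$ is \emph{holonomic} at a point if, over a neighborhood of that point, the set
\begin{equation}\label{eq:char}
\{(x,\xi)\mid \xi(V(x))=0\text{ for all }V\in\Theta_x\}
\end{equation}
has dimension $n$. This holds, for instance, if the neighborhood is a finite union of locally closed analytic submanifolds whose tangent spaces are spanned by values of $\Theta$ (see \cite[\S3]{Sa}).

\begin{definition}
A structure $\Lambda$ is \textbf{holonomic} if every point of $M$ has smooth local coordinates in which $\Lambda=uf\,\partial_1\wedge\dots\wedge\partial_n$, where $u$ is smooth and nowhere zero, and $f$ is real analytic with a holomorphic extension which is holonomic at that point.
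\end{definition}

\begin{example}\label{ex:hol}
A function is holonomic at the smooth points of its reduced zero set, where $\Theta$ is generated by $x_1\partial_1,\partial_2,\dots,\partial_n$. Therefore it is also holonomic at isolated singular points of that set. Products of powers of linear forms are holonomic: use the stratification by flats.

We say that $\Lambda$ has \emph{finite type} if, at each point $p$ where its local coefficient satisfies $f=df=0$, the number $\tau_p=\dim C^\infty_p/(f,\partial_1f,\dots,\partial_nf)$ is finite. By finite determinacy \cite{To}, in suitable coordinates $f$ is then a unit times a polynomial with an isolated complex singularity. So structures of finite type are holonomic.
\end{example}

Let $K$ be either a closed ball in $\R^n$ or a closed real analytic manifold, with interior $K^\circ$. Let $\cO$ and $\cD$ be the sheaves of holomorphic functions and differential operators on a complexification, considered near $K$. Until the end of Section \ref{sec:global} functions are complex valued; the real statements follow by taking real parts. We refer to \cite{Ka2} for the basic theory of $\cD$-modules, and we use two theorems.
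\begin{enumerate}
\item[(M)] (Malgrange \cite[Ch.~VI]{Ma}.) The ring of smooth germs is flat over the ring of analytic germs. A submodule of $C^\infty(K^\circ)^r$ generated by finitely many analytic elements is closed.
\item[(KS)] (Kashiwara and Schapira \cite[\S2.5]{KS}.) If $\cM$ is a holonomic right $\cD$-module, not necessarily regular, then the complex $\cM\otimes^L_{\cD}\mathcal{C}^\infty$ on the real manifold has $\R$-constructible cohomology.
\end{enumerate}

For a coherent right $\cD$-module $\cM$ with a good filtration near $K$, set
\[
h_j(\cM)=H^{-j}_c(K^\circ;\cM\otimes^L_{\cD}\mathcal{C}^\infty).
\]
Short exact sequences of modules give long exact sequences of these groups. By (KS), all the $h_j(\cM)$ are finite dimensional when $\cM$ is holonomic, because $K^\circ$ is subanalytic and relatively compact.

The set $K$ has a basis of Stein neighborhoods. So, by Cartan's Theorem A, any presentation of $\cM$ extends to a resolution over $K$ by free modules of finite rank. Since $\mathcal{C}^\infty$ is soft, for a matrix $P$ of operators we obtain
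\begin{equation}\label{eq:h0}
h_0(\cD^r/P\cD^s)=C^\infty_c(K^\circ)^r/P\,C^\infty_c(K^\circ)^s .
\end{equation}

Now let $\Lambda$ be analytic near $K$. For $V\in\Theta$ consider the first order operator $P_V=V+\delta(V)$. By \eqref{eq:delta}, $P_Vg=\delta(gV)$ and $P_{aV}=P_V\circ a$. So, if $V_1,\dots,V_s$ generate $\Theta$ near $K$, the module
\[
\cN=\cD\Big/\sum_iP_{V_i}\cD
\]
does not depend on the generators. Its characteristic variety is contained in \eqref{eq:char}.

\begin{proposition}\label{prop:local}
The group $h_0(\cN)$ is the quotient of $C^\infty_c(K^\circ)$ by the functions $\delta(X)$, where $X$ is smooth, logarithmic and compactly supported in $K^\circ$. It is finite dimensional if $\Lambda$ is holonomic, in its analytic coordinates, at all points of $K$.
\end{proposition}

\begin{proof}
Locally a logarithmic field is a linear relation among $f,\partial_1f,\dots,\partial_nf$. By flatness and a partition of unity, each $X$ as in the statement has the form $\sum g_iV_i$ with $g_i\in C^\infty_c(K^\circ)$. Then $\delta(X)=\sum P_{V_i}g_i$, and \eqref{eq:h0} gives the first claim. Under the last hypothesis $\cN$ is holonomic, and (KS) applies.
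\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Cover $M$ by finitely many coordinate balls on whose closures $\Lambda_0$ is a unit times a holonomic analytic field. The unit affects neither $\cE$ nor $\cB$. By Proposition \ref{prop:local}, the elements of $\cE$ with compact support in one ball have finite dimensional image in $\cE/\cB$. A partition of unity shows that these images span $\cE/\cB$. So $\cB$ has finite codimension, and it is closed by Lemma \ref{lem:closed}. Now apply Proposition \ref{prop:moser}.
\end{proof}

\section{The global description of analytic structures}\label{sec:global}

In this section $K=M$ and $\Lambda$ are real analytic, so that $h_0(\cN)=\cE/\cB$. We assume that, on a Stein neighborhood $U$ of $M$, the complexification of $\Lambda$ is holonomic outside an analytic set $\Gamma$ of dimension at most one. For $n\leq3$ this is automatic: by Example \ref{ex:hol} we can take for $\Gamma$ the singular locus of the reduced complex zero set.

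The next proposition says that, up to holonomic modules, $\cN$ is defined by equations of order zero. We write $I_C\subset\cO$ for the ideal of a curve $C$.

\begin{proposition}\label{prop:curve}
There are irreducible components $C_1,\dots,C_r$ of $\Gamma$, of dimension one and not necessarily distinct, and a homomorphism
\[
\cG=\bigoplus_{i=1}^r\cD/I_{C_i}\cD\longrightarrow\cN
\]
whose kernel and cokernel are holonomic near $M$.
\end{proposition}

\begin{proof}
Let $\cK\subset\cN$ consist of the sections killed by a power of the ideal of $\Gamma$. Kashiwara \cite{Ka1} proved that if a coherent module is holonomic outside an analytic set, then its algebraic localization away from that set is holonomic. The quotient $\cN/\cK$ embeds in this localization. So $\cN/\cK$ is holonomic and $\cK$ is coherent.

Only finitely many one dimensional components $C$ of $\Gamma$ meet $M$. Fix one of them. The set $C^\circ=C\smallsetminus\operatorname{Sing}\Gamma$ is a connected smooth curve; pick $p\in C^\circ$. Let $\cK_C\subset\cK$ be the subsheaf killed by $I_C$. By Kashiwara's equivalence, along $C^\circ$ the sheaf $\cK_C$ is a coherent right $\cD_{C^\circ}$-module with direct image $\cK$, while $\cD_{C^\circ}$ has direct image $\cD/I_C\cD$.

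The order filtration of $\cN$ exhibits $\cK_C$ as an increasing union of coherent $\cO$-modules on $U$. By Theorem A its stalk at $p$ is generated by global sections. Among these choose a maximal family $s_1,\dots,s_k$ whose germs at $p$ are linearly independent over the Noetherian domain $\cD_{C^\circ,p}$. At $p$, the resulting map $\cD_{C^\circ}^k\to\cK_C$ is injective and its cokernel is a torsion module. Coherent torsion modules on a curve are holonomic. So the characteristic varieties of the kernel and the cokernel are proper analytic subsets of the connected surface $T^*C^\circ$, and both modules are holonomic along all of $C^\circ$.

The sections $s_i$ define a map $(\cD/I_C\cD)^k\to\cK$ on $U$. Take the sum over all the components $C$. Near $M$, the kernel and cokernel of $\cG\to\cK$ are holonomic outside a finite set. They are then holonomic, since a cotangent fiber has dimension $n$. As $\cN/\cK$ is holonomic, the same holds for the kernel and cokernel of $\cG\to\cN$.
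\end{proof}

\begin{proof}[Proof of the classification in Theorem \ref{thm:main}(b)]
By (KS) and the long exact sequences, $h_0(\cG)\to h_0(\cN)$ has finite dimensional kernel and cokernel. By \eqref{eq:h0},
\[
h_0(\cG)=E/E_1,\qquad E=C^\infty(M)^r,\qquad E_1=\bigoplus_iI_{C_i}C^\infty(M),
\]
and $E_1$ is closed by (M). By Theorem B, the sections of $\cN$ which define $\cG\to\cN$ lift to differential operators on $M$. So the map on $h_0$ is induced by a continuous map $E\to\cE$. Lemma \ref{lem:closed} shows that $\cB$ is closed, and Proposition \ref{prop:moser} applies.
\end{proof}

The last assertion of (b) is Example \ref{ex:three} below.

\section{Nambu cohomology for structures of finite type}\label{sec:coh}

Assume that $M$ is oriented, that $n\geq3$, and that $\Lambda$ has finite type. Let $\Sigma$ be the finite set of singular zeros. Near each $p\in\Sigma$ we use coordinates in which $\Lambda$ is a unit times $f\,\partial_1\wedge\dots\wedge\partial_n$ with $f$ a polynomial, and we write $\mu_p$ for the Milnor number of $f$. The hypersurface $Z\smallsetminus\Sigma$ has finitely many components $H^1,\dots,H^c$, which $\Lambda$ orients.

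\subsection{The invariants away from the singular points}
For $\theta\in\cE$ supported away from $\Sigma$, define as in \cite{MT} the regularized volume and the modular periods
\[
T^0(\theta)=\mathrm{p.v.}\int_M\theta,\qquad T^i(\theta)=\int_{H^i}\operatorname{Res}\theta\quad(1\leq i\leq c).
\]
Put $\lambda=(T^0,\dots,T^c)$. This map is clearly onto $\R^{c+1}$. We call $g\omega$, or $i_X\omega$, \emph{flat} if $g$, or $X$, has zero Taylor series at the points of $\Sigma$.

\begin{lemma}\label{lem:flat}
The map $\lambda$ extends continuously to the flat elements of $\cE$. It vanishes on $d\eta$ when $\eta$ is flat and logarithmic. A flat $\theta$ with $\lambda(\theta)=0$ belongs to $\cB$.
\end{lemma}

\begin{proof}
First consider forms supported away from $\Sigma$. For these, $\lambda(d\eta)=0$ by Stokes' theorem. If $\lambda(\theta)=0$, then $\operatorname{Res}\theta$ has a compactly supported primitive $\beta$ on $Z\smallsetminus\Sigma$. Let $r$ be a normal coordinate and $\chi$ a cut-off function. Subtracting $\pm d(\chi\frac{dr}{r}\wedge\beta)$ makes $\theta$ a smooth form with zero integral on the connected manifold $M\smallsetminus\Sigma$. Hence $\theta\in\cB$.

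For $\theta=g\,dx/f$ supported in a small punctured neighborhood of $p$ we have
\[
T^0(\theta)=-\int\log|f|\,\dv\Big(\frac{g\nabla f}{|\nabla f|^2}\Big)dx,\qquad T^i(\theta)=\pm\int_{H^i}\frac{g}{|\nabla f|}\,dA .
\]
The function $\log|f|$ is integrable, $H^i$ has finite area, and $|\nabla f|$ is bounded below by a power of the distance to $p$. So these formulas extend continuously to flat $g$.

Let $\chi_\epsilon$ be the usual cut-off functions, vanishing within distance $\epsilon$ of $\Sigma$. If $X$ is flat and logarithmic then $\delta(X)$ is flat, and $\delta(\chi_\epsilon X)\to\delta(X)$ in $C^\infty(M)$. This gives the second claim. If $\theta$ is flat and $\lambda(\theta)=0$, then $\chi_\epsilon\theta\to\theta$ and $\lambda(\chi_\epsilon\theta)\to0$. After corrections which tend to zero, the forms $\chi_\epsilon\theta$ lie in $\cB$, and $\cB$ is closed by Section \ref{sec:local}.
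\end{proof}

\subsection{The invariants at a singular point}
Let $\hO^k$ be the space of formal $k$-forms at $p$. For $\alpha\in\hO^{n-1}$ put
\[
\Phi(\alpha)=f^2d(\alpha/f)=f\,d\alpha-df\wedge\alpha .
\]
The form $\alpha/f$ is logarithmic exactly when $f$ divides $\Phi(\alpha)$. The formal counterpart of $\cE/\cB$ is therefore
\[
Q_p=f\hO^n/(f\hO^n\cap\operatorname{im}\Phi).
\]
Consider the Brieskorn lattices
\[
H'=\hO^{n-1}/(df\wedge\hO^{n-2}+d\hO^{n-2}),\qquad H''=\hO^n/df\wedge d\hO^{n-2}.
\]
We recall some facts from \cite{Br,Se}. Both are free $\R[[t]]$-modules of rank $\mu_p$, with $t$ acting as $f$. The map $df\wedge$ embeds $H'$ in $H''$ with codimension $\mu_p$. The rule $\partial_t(df\wedge\alpha)=d\alpha$ defines a regular singular connection on $H''[t^{-1}]$. The complex $(\hO^\bullet,df\wedge)$ is exact in degrees less than $n$, and the relative de Rham complex $(\hO^\bullet/df\wedge\hO^{\bullet-1},d)$ is exact in degrees $1,\dots,n-2$.

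For $\beta,\gamma\in\hO^{n-2}$ we have
\begin{equation}\label{eq:phi}
\Phi(df\wedge\beta+d\gamma)=-df\wedge d(f\beta+\gamma).
\end{equation}
So $\Phi$ induces the map $t\partial_t-1\colon H'\to H''$, and the two maps have the same cokernel. Let $K_p\subset H'$ be the kernel of $t\partial_t-1$. The following count belongs to the local theory of \cite{Ar,Va}; we include a proof.

\begin{lemma}\label{lem:index}
The space $K_p$ is finite dimensional, and $\dim Q_p=\mu_p-\tau_p+\dim K_p$.
\end{lemma}

\begin{proof}
By regularity there is a lattice $\widetilde H\supset H''$ which is stable under $t\partial_t$. The operator $t\partial_t-1$ is bijective on $t^N\widetilde H$ for large $N$, so it has index zero on $\widetilde H$. Its index as a map $H'\to H''$ is then $-\dim H''/H'=-\mu_p$. Thus $\dim\operatorname{coker}\Phi=\mu_p+\dim K_p$. Finally, $Q_p$ is a subspace of $\operatorname{coker}\Phi$, and the quotient $\hO^n/(f\hO^n+df\wedge\hO^{n-1})$ has dimension $\tau_p$.
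\end{proof}

By \eqref{eq:phi}, each class in $K_p$ has a representative $\alpha$ with $\Phi(\alpha)=0$. Then $\alpha/f$ is a closed formal logarithmic form. Formal logarithmic fields are combinations of analytic ones. So Borel's lemma, applied to the coefficients, gives a smooth logarithmic form $\eta$ supported near $p$ with Taylor series $\alpha/f$. The form $d\eta$ is flat, and we define the \emph{flux} of the class by
\[
F[\alpha]=\lambda(d\eta)\in\R^{c+1}.
\]
By Lemma \ref{lem:flat} this does not depend on $\eta$. To see that it depends only on the class, let $\alpha=df\wedge\beta+d\gamma$ satisfy $\Phi(\alpha)=0$. By \eqref{eq:phi} and the two exactness statements, $f\beta+\gamma=d\varepsilon+df\wedge\zeta$ for some $\varepsilon,\zeta\in\hO^{n-3}$. Hence $\alpha/f=-d\beta-\frac{df}{f}\wedge d\zeta$. Realizing $\beta$ and $\zeta$ by smooth forms supported near $p$, we can take $\eta$ closed, and the flux is zero.

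\subsection{From the local invariants to the global ones}
As in \cite{MT}, let $H^2_\Lambda(M)=\mathfrak{X}^n(M)/\{\Lie_X\Lambda\mid X\in\mathfrak{X}(M)\}$ be the group of infinitesimal deformations.

\begin{theorem}\label{thm:count}
There is an exact sequence
\[
\bigoplus_{p\in\Sigma}K_p\stackrel{F}{\longrightarrow}\R^{c+1}\longrightarrow\cE/\cB\longrightarrow\bigoplus_{p\in\Sigma}Q_p\longrightarrow0 .
\]
The space of periods has dimension $c+1+\sum_p(\mu_p-\tau_p)+\dim\ker F$, and
\[
\dim H^2_\Lambda(M)=c+1+\sum_{p\in\Sigma}\mu_p+\dim\ker F .
\]
\end{theorem}

\begin{proof}
The second map sends $v$ to the class of any flat $\theta$ with $\lambda(\theta)=v$. It is well defined by Lemma \ref{lem:flat}. The third map takes Taylor series, and it is onto by Borel's lemma. If a class maps to zero in each $Q_p$, we realize the formal primitives by smooth logarithmic forms and subtract their differentials, obtaining a flat representative. This is exactness at $\cE/\cB$.

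The image of $F$ maps to zero by definition. Conversely, suppose that $\theta=d\eta$ is flat, with $\eta$ logarithmic. The Taylor series of $\eta$ at each $p$ is closed, so it defines a class in $K_p$. Write $\eta$ as a flat form plus forms supported near the points $p$. By Lemma \ref{lem:flat}, $\lambda(\theta)$ is the sum of the fluxes of these classes.

The dimension of $\cE/\cB$ now follows from Lemma \ref{lem:index}. The map $g\omega\mapsto g\Lambda$ embeds $\cE/\cB$ in $H^2_\Lambda(M)$. Locally $\Lie_X\Lambda$ has coefficient $Xf-f\dv X$, so a partition of unity identifies the quotient with $\bigoplus_pC^\infty_p/(f,\partial_1f,\dots,\partial_nf)$. This space has dimension $\sum_p\tau_p$.
\end{proof}

\begin{corollary}
Suppose that all the singular zeros are simple, that is, of type $A$, $D$ or $E$; for instance, they may be Morse points. Then $T^0,\dots,T^c$ extend uniquely to periods. Among the structures with the oriented divisor of $\Lambda$, these $c+1$ numbers are a complete set of isotopy invariants.
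\end{corollary}

\begin{proof}
Each $f$ can be taken quasi-homogeneous of degree $1$, so $\mu_p=\tau_p$. Since $n\geq3$, the sum of the weights is greater than $1$. The operator $t\partial_t-1$ acts on the part of $H'$ of weight $w$ as multiplication by $w-1$. Because $d$ identifies $H'$ with $H''$, only weights $w>1$ occur. Hence $K_p=0$ and $Q_p=0$.
\end{proof}

\section{A special family of Nambu structures}\label{sec:family}

Let $n\geq3$, let $S=T^{n-2}$ with angular coordinates $t=(t_1,\dots,t_{n-2})$, and let
\[
M=S\times S^2,\qquad S^2=\{(z,w)\in\C\times\R\mid|z|^2+w^2=1/16\}.
\]
Given a real analytic function $\sigma\colon S\to\C$ with $|\sigma|\leq3$, put
\[
f=f_0+f_1,\qquad f_0=z^{10}+\bar z^{10},\qquad f_1=z^6\bar z^6+\sigma z^4\bar z^8+\bar\sigma z^8\bar z^4 .
\]
Let $\Lambda_0$ be dual to $\omega_0=\Omega/f$, where $\Omega$ is the standard product volume form. For $z=re^{i\alpha}$ we have
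\[
f=r^{10}\big(2\cos10\alpha+r^2(1+2\operatorname{Re}(\sigma e^{-4i\alpha}))\big).
\]
Since $r\leq1/4$, we get $\partial f/\partial\alpha\neq0$ at the zeros of $f$ with $z\neq0$. So the singular zeros form the set $\Sigma=\{z=0\}$, which consists of two copies $\Sigma_\pm$ of $S$. Near $\Sigma$ we use $(t,z,\bar z)$ as coordinates. We write $x=(z,\bar z)$, and $O(k)$ for terms of order at least $k$ in $x$.

\subsection{Diffeomorphisms preserving the divisor}

\begin{lemma}\label{lem:diffeo}
Let $\psi$ be a diffeomorphism of $M$ with $\psi(\Sigma_+)=\Sigma_+$ and $f\circ\psi=ef$, where $e$ is smooth and nowhere zero. Then $\psi=\rho\circ\psi'$, with the following properties.
\begin{enumerate}
\item[(i)] $\rho(t,z,w)=(\varphi(t),Az,w)$ and $f\circ\rho=f$. Here $\varphi$ is a diffeomorphism of $S$, and $A$ belongs to the finite group of isometries of $\C$ which preserve $f_0$.
\item[(ii)] $\psi'$ fixes $\Sigma_+$ pointwise. There is a complex vector field $Y$ on $S$ with $Y\sigma=0$ such that, for all $j\in C^\infty(S)$, near $\Sigma_+$
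\[
\psi'^*(j\omega_0)=\big(j+z\dv(jY)+\bar z\dv(j\bar Y)+O(2)\big)\omega_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\psi(t,x)=(t',x')$, with $t'=\varphi(t)+O(1)$ and $x'=A_t(x+q_t(x))+O(3)$, where $A_t$ is linear and $q_t$ is quadratic. Let $e_0=e|_{\Sigma_+}$. We compare Taylor series in $x$ in the equation $f\circ\psi=ef$.

In degree $10$ we get $f_0(A_tx)=e_0f_0(x)$. The Hessian determinant of $f_0$ is a nonzero multiple of $|z|^{16}$, so $A_t$ is conformal. Thus $A_t=\nu(t)A$, where $\nu>0$ and $A$ is an isometry with $f_0\circ A=\pm f_0$. There are finitely many such $A$, so $A$ does not depend on $t$. Also $e_0=\pm\nu^{10}$.

In degree $11$ we find that $q_t\cdot\nabla f_0=10\ell f_0$ for a linear form $\ell=\ell_t(x)$, and that $e=e_0(1+10\ell+O(2))$. The monomials $z^9,\bar z^9$ satisfy no nontrivial relation with quadratic coefficients, so $q_t=\ell x$. Hence
\[
x'=\nu(1+\ell)A(x+O(3)).
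\]
Let $J=(z^9,\bar z^9)$. Both $f_0(x')$ and $ef_0(x)$ lie in $J+O(14)$, and therefore
\begin{equation}\label{eq:cong}
f_1(t',x')\equiv e\,f_1(t,x)\mod J+O(14).
\end{equation}
In degree $12$ this gives $\nu^{12}f_1(\varphi(t),Ax)=e_0f_1(t,x)$, because the three monomials of $f_1$ are independent modulo $J$. The coefficient of $z^6\bar z^6$ gives $\nu^{12}=e_0=\pm\nu^{10}$. So $\nu=e_0=1$, and (i) follows.

Replacing $\psi$ by $\psi'=\rho^{-1}\psi$, we may assume that $\varphi$ and $A$ are the identity. Write $t'=t+zY+\bar z\bar Y+O(2)$ and $\ell=az+\bar a\bar z$. In degree $13$, \eqref{eq:cong} reads
\[
2\ell f_1+(zY+\bar z\bar Y)f_1\equiv0\mod J .
\]
The coefficient of $z^7\bar z^6$ gives $a=0$, and then that of $z^5\bar z^8$ gives $Y\sigma=0$. So $x'=x+O(3)$ and $e=1+O(2)$, and $\psi'^*\Omega=(1+z\dv Y+\bar z\dv\bar Y+O(2))\Omega$. This proves (ii).
\end{proof}

\begin{example}\label{ex:three}
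Take $n=3$ and $\sigma=e^{it}$, and apply the lemma to the flow of a logarithmic field $X$. By continuity $A$ is the identity. Then $\sigma\circ\varphi=\sigma$, so $\varphi$ is the identity too. By (ii), $\delta(X)$ vanishes on $\Sigma_+$. Thus $g\omega_0\mapsto g(p)$ is a period for every $p$ in the circle $\Sigma_+$. This completes the proof of Theorem \ref{thm:main}(b).
\end{example}

\subsection{A cohomological equation on the torus}
From now on $n\geq4$. Write $\theta=t_1$ and $s=t_2$, and take
\[
\sigma=e^{i\theta}b(s),\qquad b(s)=2+\cos2s,\qquad L=\frac{\partial}{\partial s}+i\,\frac{b'}{b}\frac{\partial}{\partial\theta}.
\]
Then $L\sigma=0$ and $\dv L=0$. For $2/3<q<1$ consider the analytic function
\[
h_q=\frac{\sin s}{1-qe^{i\theta}}=\sum_{k\geq0}q^ke^{ik\theta}\sin s .
\]

\begin{lemma}\label{lem:torus}
Each $h_q$ lies in the closure of $L\,C^\infty(S,\C)$. No nontrivial finite linear combination of the $h_q$ has the form $\dv Y$, with $Y$ a smooth complex vector field such that $Y\sigma=0$.
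\end{lemma}

\begin{proof}
We have $L(g_k(s)e^{ik\theta})=b^k(b^{-k}g_k)'e^{ik\theta}$. The function $b^{-k}\sin s$ changes sign under $s\mapsto s+\pi$, so it has a periodic primitive. Hence each term of the series for $h_q$ is in the range of $L$, and the series converges in $C^\infty$.

Let $h=\sum_ka_ke^{ik\theta}\sin s$ be a nontrivial combination of the $h_q$. The largest $q$ which occurs dominates, so $|a_k|(3/2)^k\to\infty$. A field with $Y\sigma=0$ has the form $gL+\sum_{i\geq3}g_i\,\partial/\partial t_i$. If $\dv Y=h$, averaging over $t_3,\dots,t_{n-2}$ gives a smooth solution $g(\theta,s)$ of $Lg=h$. Now $b(0)=b(\pi)=3$, and $b\leq2$ on $[\pi/4,3\pi/4]$. So the Fourier coefficients of $g$ satisfy
\[
|g_k(\pi)-g_k(0)|=|a_k|\,3^k\int_0^\pi b^{-k}\sin s\,ds\geq\sqrt2\,|a_k|\,(3/2)^k .
\]
This is impossible for a bounded $g$.
\end{proof}

\subsection{From the torus to the manifold}
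Let $R\subset C^\infty(M,\C)$ be the space of functions $\delta(X)$, for $X$ a smooth complex logarithmic field of $\Lambda_0$.

\begin{lemma}\label{lem:lift}
There is a finite dimensional space $W\subset C^\infty(M,\C)$ such that $z\,Lg\in R+W$ for all $g\in C^\infty(S,\C)$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:local}, with $K=M$. On the complexification, $z$ and $\bar z$ are independent holomorphic functions; let $\fm=(z,\bar z)$. At each point of $\Sigma$,
\begin{equation}\label{eq:m15}
\fm^{15}=\fm^6(\partial_zf,\partial_{\bar z}f)+\fm^3f_1 .
\end{equation}
Indeed, modulo $\fm^{16}$ the first summand contains all monomials of degree $15$ except $z^7\bar z^8$ and $z^8\bar z^7$. These two are supplied by $z\bar z^2f_1$ and $z^2\bar zf_1$, and Nakayama's lemma applies.

Call a combination of $\partial_z$ and $\partial_{\bar z}$ with coefficients in $\fm^4$ \emph{small}. Since $2f_1=(z\partial_z+\bar z\partial_{\bar z})f-10f$, every element of $\fm^{15}$ can be written as $Vf-af$, with $V$ small and $a\in\fm^3$. Consequently:
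\begin{enumerate}
\item[$(*)$] if $Y$ is a germ of holomorphic vector field with $Yf\in\fm^{15}$, there is a small $V$ such that $Y-V$ is logarithmic and $\delta(Y-V)\equiv\dv Y$ modulo $\fm^3$.
\end{enumerate}

Let $\cN'\subset\cN$ be the submodule generated by the classes of the four cubic monomials $m$ in $z,\bar z$, with the good filtration defined by these generators. We claim that $\cN'$ is holonomic near $M$. By \eqref{eq:m15} and the transversality away from $\Sigma$, the complex zero set of $f$ is smooth near $M$ outside $\{z=\bar z=0\}$. There $\cN$ itself is holonomic. At a point of $\Sigma$, apply $(*)$ to $Y=m\,\partial/\partial t_i$. The relation $P_{Y-V}=0$ in $\cN$ takes the form
\[
m\frac{\partial}{\partial t_i}=\sum_{m'}m'\,(a_{m'}\partial_z+b_{m'}\partial_{\bar z}+c_{m'}),\qquad a_{m'},b_{m'}\in\fm,\quad c_{m'}\in\cO .
\]
So the symbols of the $\partial/\partial t_i$ annihilate $\operatorname{gr}\cN'/\fm\operatorname{gr}\cN'$. Hence the part of the characteristic variety over $\{z=\bar z=0\}$ lies in the conormal bundle of this submanifold. The claim follows.

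By (KS), $h_0(\cN')$ is finite dimensional. Its image in $h_0(\cN)=C^\infty(M,\C)/R$ contains the image of $\fm^3C^\infty(M,\C)$. So there is a finite dimensional $W$ with
\begin{equation}\label{eq:W}
\fm^3C^\infty(M,\C)\subset R+W .
\end{equation}

Next let $Y=zL-\frac1{10}(L\bar\sigma)\bar z^4\partial_z$. Since $L\sigma=0$, we have $zLf=(L\bar\sigma)z^9\bar z^4$, and thus $Yf\in\fm^{15}$. By $(*)$, near each point of $\Sigma$ there is a logarithmic field which differs from $zL$ by a small field and has $\delta\in\fm^3$. Patch these together with cut-off functions which, near $\Sigma$, depend only on $t$ and have sum $1$. We obtain a smooth logarithmic field $X$ on $M$ such that $Xg=z\,Lg$ near $\Sigma$ for all $g\in C^\infty(S,\C)$. By \eqref{eq:delta}, $\delta(X)\in\fm^3C^\infty(M,\C)$; note that $\fm$ is the unit ideal away from $\Sigma$. Therefore
\[
\delta(gX)-z\,Lg\in\fm^3C^\infty(M,\C),
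\]
and \eqref{eq:W} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
The space $\overline R+W$ is closed. By Lemmas \ref{lem:torus} and \ref{lem:lift} it contains all the functions $zh_q$. There are infinitely many of them and $W$ is finite dimensional, so some nontrivial linear combination $h$ of the $h_q$ satisfies $zh\in\overline R$. Put $v=zh+\bar z\bar h$, and rescale $h$ so that $|v|<1$. The structure
\[
\Lambda_1=\Lambda_0/(1+v)
\]
is real analytic and has the oriented divisor of $\Lambda_0$. Since $R$ is stable under conjugation, $v\omega_0\in\overline\cB$. By Proposition \ref{prop:moser}, $\Lambda_1$ has the same periods as $\Lambda_0$ and is a limit of structures isotopic to it.

Suppose that $\psi^*\omega_0=(1+v)\omega_0$ for a diffeomorphism $\psi$. Then $f\circ\psi=ef$ with $e$ nowhere zero, so $\psi$ preserves $\Sigma$. The reflection $w\mapsto-w$ exchanges $\Sigma_\pm$ and changes the sign of $\omega_0$. So we may assume that $\psi(\Sigma_+)=\Sigma_+$ and $\psi^*\omega_0=\pm(1+v)\omega_0$. Write $\psi=\rho\circ\psi'$ as in Lemma \ref{lem:diffeo}. Then $\rho^*\omega_0=j\omega_0$ for some $j\in C^\infty(S)$. Comparing the coefficients of $z$ gives
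\[
\pm h=\dv(jY),\qquad (jY)\sigma=0 .
\]
This contradicts Lemma \ref{lem:torus}.
\end{proof}

\begin{remark}
No other choice of continuous invariants can repair the classification: an invariant which depends continuously on the structure, with values in a Hausdorff space, takes the same value on $\Lambda_0$ and $\Lambda_1$. For $n=4$, the complexification of $\Lambda_0$ is holonomic outside the surface $\{z=\bar z=0\}$. So the bound on the dimension of the exceptional set in Theorem \ref{thm:main}(b) is also sharp.
\end{remark}

\end{document}
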